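\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,tcolorbox,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Pv}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CV}{\mathcal V}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of the explosion threshold]{A short proof of the explosion
threshold for penalised transmission in scale-free spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

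\begin{document}

\begin{abstract}
We consider spreading on scale-free percolation and on infinite Geometric
Inhomogeneous Random Graphs, where crossing an edge between vertices of weights
$w_1,w_2$ costs $(w_1w_2)^\mu$ times an independent copy of a random variable $L$.
Komj\'athy, Lapinskas and Lengler proved that if the weights follow a power law with
exponent $\tau\in(1,3)$, and the distribution function of $L$ behaves like $t^\beta$
near zero, then the threshold for explosion is $\beta=(3-\tau)/(2\mu)$. We give a
short, self-contained proof of their theorem under its original hypotheses.
Explosion follows from one estimate for a single step of a path. Its absence follows
from one first-moment bound on the Laplace transform of path costs. The same two
estimates handle polynomial penalties, and they locate the threshold also for the
asymmetric polynomials on which the original argument breaks down.
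\end{abstract}
\maketitle

\section{Introduction}

Hubs make spreading on a network fast. In spatial network models with
infinite-variance degrees, such as Scale-free Percolation (SFP)~\cite{DHH} and
Geometric Inhomogeneous Random Graphs~\cite{BKL}, they make it implausibly fast. For
nearly every natural choice of i.i.d.\ transmission times, infinitely many vertices
are reached in finite time~\cite{HK,KL}. This is known as \emph{explosion}.

A real hub, however, has to divide its attention among its contacts. Komj\'athy,
Lapinskas and Lengler~\cite{KLL} therefore slowed each edge down by a polynomial in
the weights of its endpoints, and determined how strong this penalty has to be to
prevent explosion. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{The basic example}
In an infinite Geometric Inhomogeneous Random Graph (IGIRG), the vertices are the
points of a Poisson process on $\R^d$. They carry i.i.d.\ weights with
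$\Pv(W\ge x)=x^{1-\tau}$ for $x\ge1$, and two vertices $u,v$ are joined with
probability $1\wedge c(W_uW_v/\|u-v\|^d)^\alpha$. An edge $e=uv$ costs
$L_e(W_uW_v)^\mu$, where $\mu>0$ and the $L_e$ are i.i.d.\ with distribution function
$F_L$.

\begin{tcolorbox}
\begin{theorem}[{\cite[Theorem 1.1]{KLL}}]\label{thm:toy}
Suppose $\tau\in(2,3)$, $\alpha\in(1,\infty)$, and $F_L(t)=\Theta(t^\beta)$ as
$t\downarrow0$. The probability of explosion is positive for
$\beta<(3-\tau)/(2\mu)$ and zero for $\beta>(3-\tau)/(2\mu)$.
\end{theorem}
\end{tcolorbox}

The threshold can be read off from a rough count. A vertex of weight $r$ has about
$r^2\cdot r^{1-\tau}$ neighbours of comparable weight, and a fraction $r^{-2\mu\beta}$
of the edges to them cost less than one. Explosion occurs when the product
$r^{3-\tau-2\mu\beta}$ is large.

\subsection{Extensions}
We prove the full form of Theorem~\ref{thm:toy}, which is
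\cite[Theorem~3.6]{KLL}.\footnote{Statement numbers of \cite{KLL} refer to the arXiv
version of April 2020.} It covers SFP as well as IGIRG, all $\tau\in(1,3)$ and
$\alpha\in(0,\infty]$, slowly varying corrections to the weight distribution and the
connection probabilities, and irregular $F_L$; see Theorem~\ref{thm:mu}.

We also prove its extension to polynomial penalties, \cite[Theorem~3.7]{KLL}. For
asymmetric polynomials and $\tau<2$, that result can leave a gap between the
explosive and the non-explosive regime. Theorem~\ref{thm:poly} closes this gap. The
results of \cite{KLL} on finite graphs need further arguments and are not reproved
here.

\subsection{Comparison to earlier work}
The proof in \cite[Sections 4--6 and Appendix A]{KLL} is the only one that we know.
Later papers describe the growth of the process when it does not
explode~\cite{KLLS1,KLLS2}, and add a penalty for distance~\cite{BKLLS}.

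Our ingredients have well-known precursors. Paths that climb through doubly
exponentially growing weights are the standard route to
explosion~\cite{HK,KL,KLL}; see \cite{GLM,CDK} for related constructions. Discarding
edges whose length exceeds a degree-dependent threshold is a device from~\cite{AK}.
Bounding a population by a Laplace transform is classical for branching
processes~\cite{Kin}, and exponential Markov bounds on path costs are used for
long-range first passage percolation in~\cite{CD}. The factorisation of a sum over
paths into moments of $W$ is taken from \cite[Lemma~6.3]{KLL}. Our contribution is to
arrange these ideas so that most of the original proof is no longer needed. No result
from the papers above is used.

\subsection{Proof techniques}
To prove explosion, \cite{KLL} packs annuli with sub-boxes and selects the heaviest
vertex of each. Concentration bounds then control the number of these vertices and of
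the edges between them, and the path follows edges of minimal length. We fix the
admissible weight and length for each step in advance. The probability that no
admissible step exists is then at most $\exp(-\text{expected number of such steps})$,
and a union bound finishes the proof. The same estimate, with the starting vertex held
fixed, produces infinitely many cheap edges at the origin.

To exclude explosion, \cite{KLL} proceeds in four stages. It shows that no vertex has
infinitely many cheap edges, that the explosion time is attained by an infinite path,
that explosion can be made arbitrarily fast if it is possible at all, and that very
cheap edges do not percolate. We replace all four by one computation: the sum of
$\e^{-\theta\cdot\mathrm{cost}(\pi)}$ over all finite paths $\pi$ from the origin is
finite when $\theta$ is large. This bounds the size of every cost ball directly, so we
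never have to ask how an explosion would take place.

\section{Notation}
We write $F_X$ for the distribution function of $X$, $\|\cdot\|$ for the Euclidean
norm, and $\wedge$ for the minimum. A positive measurable function $\ell$ \emph{varies
slowly} if $\ell(cx)/\ell(x)\to1$ as $x\to\infty$ for each $c>0$; this implies
$\ell(x)=x^{o(1)}$ \cite[Proposition~1.3.6]{BGT}. The vertices of a \emph{path} are
distinct. A \emph{weighted vertex} is a pair $(v,W_v)$.

\section{Definitions and results}

\subsection{The models}
Fix $d\ge1$ and $\tau>1$. Let $L\ge0$ and $W\ge1$ be random variables, where
$\Pv(W\ge x)=\ell(x)x^{1-\tau}$ for large $x$ and $\ell$ varies slowly. Let
$h\colon\R^d\times[1,\infty)^2\to[0,1]$ be measurable, with
$h(x,w,w')=h(-x,w',w)$.

\begin{definition}[IGIRG and SFP]
In IGIRG, the vertex set $\CV$ is a Poisson process of intensity $\lambda>0$ on $\R^d$
with the origin added. In SFP, $\CV=\Z^d$. The weights $(W_v)_{v\in\CV}$ are i.i.d.\
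copies of $W$. Given the weighted vertices, each pair $u,v$ independently forms an edge
with probability $h(v-u,W_u,W_v)$, except that nearest neighbours in SFP always do. The
edges receive independent \emph{lengths} $L_e$, distributed as $L$.
\end{definition}

Throughout we work under the following assumption, which is
\cite[Assumption~3.3]{KLL}.

\begin{assumption}\label{assu}
There are $\alpha\in(0,\infty]$, $\gamma\in(0,1)$ and constants
$\underline c,\overline c,\underline c_1,\overline c_1,c_2>0$ such that, with
$l(w):=\exp(-c_2(\log w)^\gamma)$,
\begin{align*}
\underline c\,\big(l(w)l(w')\wedge(ww'/\|x\|^d)^\alpha\big)
&\le h(x,w,w')\le\overline c\,\big(1\wedge(ww'/\|x\|^d)^\alpha\big)
&&\text{if }\alpha<\infty,\\
\underline c\,\big(l(w)l(w')\wedge\ind_{\{\|x\|^d\le\underline c_1ww'\}}\big)
&\le h(x,w,w')\le\overline c\,\ind_{\{\|x\|^d\le\overline c_1ww'\}}
&&\text{if }\alpha=\infty.
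\end{align*}
\end{assumption}

In SFP we redefine $h(x,\cdot,\cdot):=1$ for $\|x\|\le1$, so that nearest neighbours
are no longer an exception. The assumption remains true once $\overline c$ and
$\overline c_1$ are increased to at least $1$.

A \emph{penalty} is a non-empty finite sum
\[
f(w,w')=\sum_{i\in\CI}a_i\,w^{\mu_i}(w')^{\nu_i},\qquad a_i>0,\quad\mu_i,\nu_i\ge0.
\]

\begin{definition}[Costs and explosion]
Crossing an edge from $u$ to $v$ costs $L_{uv}f(W_u,W_v)$, and the cost $|\pi|_{f,L}$
of a path is the sum of the costs of its edges. Let $d_{f,L}(0,v)$ be the infimum of
the costs of paths from $0$ to $v$, and let $\CB(t):=\{v:d_{f,L}(0,v)\le t\}$. The
model is \emph{conservative} if almost surely $|\CB(t)|<\infty$ for all $t$, and
\emph{explosive} otherwise.
\end{definition}

Each of the following two events makes some $\CB(t)$ infinite. \emph{Lengthwise
explosion} means that an infinite path from $0$ has finite cost. \emph{Sideways
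explosion at the origin} means that, for some finite $t$, infinitely many edges leaving
$0$ have cost at most $t$.

\subsection{Results}
The behaviour of $F_L$ near zero is measured by two exponents in $[0,\infty]$:
\[
\beta^+:=\limsup_{t\downarrow0}\frac{\log F_L(t)}{\log t},\qquad
\beta^-:=\liminf_{t\downarrow0}\frac{\log F_L(t)}{\log t}.
\]

\begin{theorem}[{\cite[Theorem 3.6]{KLL}}]\label{thm:mu}
Consider IGIRG or SFP with $\tau\in(1,3)$ and $f(w,w')=(ww')^\mu$, where $\mu>0$.
\begin{enumerate}[(i)]
\item If $\alpha\le1$, then sideways explosion at the origin occurs almost surely.
\item If $\alpha>1$ and $\beta^+<(3-\tau)/(2\mu)$, then lengthwise explosion has
positive probability.
\item If $\alpha>1$ and $\beta^->(3-\tau)/(2\mu)$, then the model is conservative.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:toy} is a special case, with $\beta^+=\beta^-=\beta$. For a general
penalty, put
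\[
g(s):=\max_{i\in\CI}\,(s\mu_i+\nu_i),\qquad s\in[0,1].
\]
A step from weight $r^s$ to weight $r$ thus carries a penalty of order $r^{g(s)}$, and
$g(1)=\deg(f)$.

\begin{theorem}\label{thm:poly}
Consider IGIRG or SFP with any penalty $f$.
\begin{enumerate}[(i)]
\item If $\alpha\le1$, or if $\beta^+<\infty$ and $\beta^+g(0)<2-\tau$, then sideways
explosion at the origin occurs almost surely.
\item If $\beta^+<\infty$ and $\beta^+g(s)<s+2-\tau$ for some $s\in[0,1]$, then
lengthwise explosion has positive probability.
\item If $\alpha>1$ and some $b\in(0,\beta^-)$ satisfies $b\,g(s)>s+2-\tau$ for all
$s\in[0,1]$, then the model is conservative. Moreover, there is a constant $\theta$ such
that $\sup_{t\ge0}\e^{-\theta t}|\CB(t)|<\infty$ almost surely.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.7]{KLL}. With denominators cleared, the hypotheses of its
first two parts are those of (i), and of (ii) with $s=1$. Its third part assumes
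$\beta^-(\mu_i+\nu_i)>3-\tau$ and $\beta^-\nu_i>2-\tau$ for some monomial $i$ of top
degree. Then, for a suitable $b\in(0,\beta^-)$, the affine function
$s\mapsto b(s\mu_i+\nu_i)-(s+2-\tau)$ is positive at $0$ and at $1$. It is therefore
positive on $[0,1]$, and (iii) applies.

Dividing the conditions in (ii) and (iii) by $g(s)$ gives a single threshold.

\begin{corollary}
Let $\alpha>1$ and $\tau\in(1,3)$, and let $f$ be non-constant. If $\tau=2$, assume also
that $g(0)>0$. Reading $x/0$ as $\pm\infty$ according to the sign of $x$, set
\[
\beta_c(f):=\sup_{s\in[0,1]}\frac{s+2-\tau}{g(s)}.
\]
Then both models are explosive if $\beta^+<\beta_c(f)$, and conservative if
$\beta^->\beta_c(f)$.
\end{corollary}

The conditions on $f$ serve only to exclude $0/0$. As an example, take $\tau=3/2$,
$\beta^\pm=\beta$ and $f(w,w')=w^{7/(4\beta)}+(w')^{3/(4\beta)}$, which is the case
singled out in \cite{KLL} as beyond the method there. At $s=3/7$ we have
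$\beta g(s)=3/4<13/14=s+2-\tau$, so this model is explosive.

\subsection{Elementary estimates}
Let $m$ be $\lambda$ times Lebesgue measure for IGIRG, and counting measure on
$\Z^d\setminus\{0\}$ for SFP. In both cases $m(\{\|x\|\le R\})/R^d$ is bounded for $R>0$
and has a positive limit as $R\to\infty$. The next two lemmas are the only places where
the form of $h$, or the difference between the models, matters.

\begin{lemma}[The connection function]\label{lem:h}
There are constants $\kappa,C>0$ such that for all $w,w'\ge1$:
\begin{enumerate}[(a)]
\item $h(x,w,w')\ge\underline c\,l(w)l(w')$ whenever $\|x\|^d\le\kappa ww'$;
\item if $\alpha>1$, then $\int h(x,w,w')\,m(\dd x)\le Cww'$;
\item if $\alpha\le1$, then $\int_{\|x\|>R}h(x,w,w')\,m(\dd x)=\infty$ for every $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\kappa=1\wedge\underline c_1$ and note that $l\le1$. Part (b) is immediate
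for $\alpha=\infty$. For $1<\alpha<\infty$, the integral is at most
\[
\overline c\int_0^1m\big(\{\|x\|^d\le ww'y^{-1/\alpha}\}\big)\,\dd y
=O(ww')\int_0^1y^{-1/\alpha}\,\dd y=O(ww').
\]
For (c), we have $h(x,w,w')\ge\underline c\,\|x\|^{-d}$ when $\|x\|$ is large.
\end{proof}

\begin{lemma}[The vertex set]\label{lem:V}\leavevmode
\begin{enumerate}[(a)]
\item Let $A\subseteq\R^d\setminus\{0\}$ and $I\subseteq[1,\infty)$ be Borel sets, and let
$t\ge0$. Condition on the weighted vertices outside $A$, and let $u$ be one of them. The
probability that no edge of length at most $t$ joins $u$ to a vertex in $A$ with weight
in $I$ is at most
\[
\exp\Big(-F_L(t)\int_A\int_Ih(x-u,W_u,w)\,F_W(\dd w)\,m(\dd x)\Big).
\]
\item Let $G\ge0$ be measurable and $v_0:=0$. Summing over tuples of distinct vertices
$v_1,\dots,v_k\ne0$,
\[
\E\Big[\sum G\big((v_j-v_{j-1},W_{v_j})_{j\le k}\big)\Big]
\le\int G\big((x_j,w_j)_{j\le k}\big)\prod_{j=1}^km(\dd x_j)F_W(\dd w_j).
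\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the weighted vertices in $A$ are independent of those outside. Hence the
probability equals $\E\prod_{v\in\CV\cap A}(1-p(v,W_v))$, where
$p(x,w):=F_L(t)h(x-u,W_u,w)\ind_{\{w\in I\}}$.

In IGIRG, the weighted vertices other than the origin form a Poisson process $\eta$ with
intensity $\Lambda=m\otimes F_W$. Both claims follow from the standard identities
\cite[Chapters~3--5]{LP}
\[
\E\prod_{z\in\eta}(1-p(z))=\e^{-\int p\,\dd\Lambda},\qquad
\E\sum_{z_1,\dots,z_k\in\eta\text{ distinct}}H(z_1,\dots,z_k)=\int H\,\dd\Lambda^k,
\]
valid for $0\le p\le1$ and $H\ge0$, together with translation invariance of $m$. In SFP,
weights at distinct sites are independent. Part (a) then follows from $1-y\le\e^{-y}$,
and part (b) by extending the sum to all sequences of non-zero increments.
\end{proof}

\section{Explosive paths}
In this section we prove Theorem~\ref{thm:poly}(ii). Theorem~\ref{thm:mu}(ii) is the
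special case $s=1$, $g(1)=2\mu$.

Given $s\in[0,1]$ and $r\ge1$, define $\rho_r$ by $(3\rho_r)^d=\kappa r^{1+s}$, and
consider the ball and the annulus
\[
B_r:=\{x:\|x\|\le\rho_r\},\qquad\Gamma_r:=\{x:\rho_r<\|x\|\le2\rho_r\}.
\]
Both have $m$-measure $\Theta(r^{1+s})$ as $r\to\infty$.

\begin{lemma}[One step]\label{lem:step}
Suppose $\beta^+<\infty$ and $\beta^+g(s)<s+2-\tau$. Then there is $\eps>0$ such that, for
each $K\ge2$, the following holds for all large $r$. Condition on the weighted vertices
outside $\Gamma_r$, and let $u\in B_r$ be a vertex with $W_u\in[r^s,Kr^s]$. With
probability at least $1-\exp(-r^\eps)$, there is an edge of cost at most $r^{-\eps}$ from
$u$ to a vertex in $\Gamma_r$ with weight in $[r,2r)$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $s+2-\tau-\beta^+(g(s)+2\eps)>\eps$, and put
$t:=r^{-g(s)-2\eps}$. For large $r$ we have $f(Kr^s,2r)\le r^{g(s)+\eps}$, so it suffices
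to find an edge of \emph{length} at most $t$. We apply Lemma~\ref{lem:V}(a) with
$A=\Gamma_r$ and $I=[r,2r)$.

For $x\in\Gamma_r$ and $w\in I$ we have $\|x-u\|^d\le\kappa r^{1+s}\le\kappa W_uw$.
Lemma~\ref{lem:h}(a) therefore gives
$h(x-u,W_u,w)\ge\underline c\,l(Kr)^2=r^{-o(1)}$. Slow variation gives
\begin{equation}\label{eq:window}
\Pv(r\le W<2r)=\big(1-2^{1-\tau}+o(1)\big)\ell(r)r^{1-\tau}=r^{1-\tau+o(1)},
\end{equation}
and $F_L(t)\ge t^{\beta^++o(1)}$ by the definition of $\beta^+$. So for large $r$,
uniformly in $u$,
\[
F_L(t)\int_{\Gamma_r}\int_Ih(x-u,W_u,w)\,F_W(\dd w)\,m(\dd x)
\ge r^{-\beta^+(g(s)+2\eps)}\cdot r^{1+s}\cdot r^{1-\tau}\cdot r^{-o(1)}\ge r^\eps.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii)]
Since $g$ is continuous, we may assume $0<s<1$. Let $r_k:=\exp(s^{-k})$, so that
$r_k^s=r_{k-1}$. Say that a vertex has \emph{level $k$} if it lies in $B_{r_k}$ and its
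weight is in $[r_{k-1},2r_{k-1})$. Call such a vertex \emph{stuck} if it has no edge of
cost at most $r_k^{-\eps}$ to a vertex of level $k+1$.

For large $k$ we have $\Gamma_{r_k}\subseteq B_{r_{k+1}}$, so the edge in
Lemma~\ref{lem:step}, applied with $r=r_k$ and $K=2$, leads to level $k+1$. The ball
$B_{r_k}$ contains $1+m(B_{r_k})$ vertices on average. Hence, given $W_0$, the expected
number of stuck vertices of level $k$ is at most
\[
\big(1+m(B_{r_k})\big)\exp(-r_k^\eps)=O(r_k^2)\exp(-r_k^\eps).
\]
Choose $n$ so large that these bounds hold for all $k\ge n$ and sum to at most $1/2$,
that the intervals $[r_{k-1},2r_{k-1})$ with $k\ge n$ are disjoint, and that the origin has
level $n$ with positive probability. The last requirement can be met by \eqref{eq:window}.

Given that the origin has level $n$, with probability at least $1/2$ no vertex of any
level $k\ge n$ is stuck. We can then walk from the origin through the levels
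$n,n+1,\dots$ in turn. The vertices visited have distinct weights, so they form an infinite
path, and its cost is at most $\sum_{k\ge n}r_k^{-\eps}<\infty$.
\end{proof}

\section{Sideways explosion at the origin}
We now prove Theorem~\ref{thm:poly}(i), which includes Theorem~\ref{thm:mu}(i).

\begin{proof}[Proof of Theorem~\ref{thm:poly}(i)]
Condition on $W_0$. Suppose first that $\beta^+<\infty$ and $\beta^+g(0)<2-\tau$. Apply
Lemma~\ref{lem:step} with $s=0$, $u=0$ and $K=2W_0$. By the Borel--Cantelli lemma, almost
surely for every large integer $r$ the origin has an edge of cost at most $r^{-\eps}$ to a
vertex of weight at least $r$. So infinitely many edges leaving $0$ cost at most $1$.

Suppose next that $\alpha\le1$. Choose $M\ge1$ with $F_W(M)F_L(M)>0$, and apply
Lemma~\ref{lem:V}(a) with $u=0$, $A=\{\|x\|>R\}$, $I=[1,M]$ and $t=M$. The double integral
is infinite by Lemma~\ref{lem:h}(c). Hence, almost surely for every integer $R$, the origin
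has an edge of length at most $M$ to a vertex of norm greater than $R$ and weight at most
$M$. There are infinitely many such edges, and each costs at most $Mf(W_0,M)$.
\end{proof}

\section{Conservativeness from a Laplace transform}
It remains to prove part (iii) of both theorems. We begin with penalties that are bounded
below by a monomial.

\begin{proposition}\label{prop}
Let $\alpha>1$ and $0<b<\beta^-$. Suppose that $f(w,w')\ge a\,w^\mu(w')^\nu$ for all
$w,w'\ge1$, where $a>0$ and
\begin{equation}\label{eq:moments}
b\nu>2-\tau,\qquad b(\mu+\nu)>3-\tau.
\end{equation}
Then there are a constant $\theta$ and an almost surely finite random variable $Z$ such that
$|\CB(t)|\le Z\e^{\theta t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
For $\theta>0$, let $Z_k$ be the sum of $\exp(-\theta|\pi|_{f,L})$ over all paths $\pi$ from
$0$ with $k$ edges, and let $Z:=\sum_{k\ge0}Z_k$. The paths ending at a vertex $v$ contribute
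at least $\exp(-\theta d_{f,L}(0,v))$ to $Z$. Hence $|\CB(t)|\le Z\e^{\theta t}$, and we only
need to find $\theta$ for which $Z<\infty$ almost surely.

Since $b<\beta^-$, we have $F_L(t)=O(t^b)$ near zero, and hence uniformly in $t>0$. Therefore
\[
\E\big[\e^{-yL}\big]=\int_0^\infty\e^{-z}F_L(z/y)\,\dd z=O(y^{-b})
\qquad\text{uniformly in }y>0.
\]
Together with Lemma~\ref{lem:h}(b), this gives a constant $C'$, independent of $\theta$, such
that
\[
J(w,w'):=\E\big[\e^{-\theta f(w,w')L}\big]\int h(x,w,w')\,m(\dd x)
\le C'\theta^{-b}\,w^{1-b\mu}(w')^{1-b\nu}.
\]
Given the weighted vertices, the edges of a prospective path are present independently and
have independent lengths. So for $k\ge1$, Lemma~\ref{lem:V}(b) yields
\begin{align*}
\E[Z_k\mid W_0=w_0]&\le\int\prod_{j=1}^kJ(w_{j-1},w_j)\,F_W(\dd w_j)\\
&\le(C'\theta^{-b})^k\,w_0^{1-b\mu}\;\E\big[W^{2-b(\mu+\nu)}\big]^{k-1}\,
\E\big[W^{1-b\nu}\big].
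\end{align*}
By \eqref{eq:moments}, both exponents of $W$ are smaller than $\tau-1$, so both moments are
finite. For large $\theta$ the bound is therefore summable in $k$. Thus
$\E[Z\mid W_0]<\infty$, and $Z$ is almost surely finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}(iii)]
Choose $b$ with $(3-\tau)/(2\mu)<b<\beta^-$. Then $2b\mu>3-\tau$ and
$b\mu>(3-\tau)/2>2-\tau$, so Proposition~\ref{prop} applies with $\nu=\mu$.
\end{proof}

\subsection{General polynomial penalties}
Under the hypothesis of \cite[Theorem~3.7(iii)]{KLL}, Proposition~\ref{prop} applies directly
to one of the monomials of $f$. For our stronger statement we take a geometric mean of the
monomials. To find it we use the minimax theorem~\cite{vN}: every finite real matrix $Q$
satisfies $\max_p\min_qp^{\mathsf T}Qq=\min_q\max_pp^{\mathsf T}Qq$, where $p$ and $q$ range
over probability vectors.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(iii)]
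Let $Q$ have two columns, and for each $i\in\CI$ the row
\[
\big(\,b\nu_i-(2-\tau),\ \ b(\mu_i+\nu_i)-(3-\tau)\,\big).
\]
For $q=(1-s,s)$ we have $\max_pp^{\mathsf T}Qq=b\,g(s)-(s+2-\tau)$. By hypothesis and
continuity, this has a positive minimum over $s\in[0,1]$. So there is a probability vector $p$
for which both entries of $p^{\mathsf T}Q$ are positive. In other words,
$\mu:=\sum_ip_i\mu_i$ and $\nu:=\sum_ip_i\nu_i$ satisfy \eqref{eq:moments}. With
$a:=\min_ia_i$,
\[
f(w,w')\ge a\max_{i\in\CI}w^{\mu_i}(w')^{\nu_i}
\ge a\prod_{i\in\CI}\big(w^{\mu_i}(w')^{\nu_i}\big)^{p_i}=a\,w^\mu(w')^\nu,
\]
and Proposition~\ref{prop} completes the proof.
\end{proof}

\end{document}
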